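\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fl}{\mathfrak{l}}

\title{A power-saving structure theorem for collinear triples\\ in pointsets of polynomial height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take any $n$ integer points in the plane with coordinates at most $n^C$ in absolute value, and select at most one collinear triple on each line. We show that all but $n^{2-\varepsilon}$ of the triples lie on one of $n^\eta$ cubic curves or have one of $n^\eta$ division ratios. Here $\eta>0$ is arbitrarily small and $\varepsilon=\Omega(\eta^3/C^2)$. For collinear four-tuples no curves are needed. A projective version holds over every real number field. As an application, we extend Solymosi's theorem on dense configurations in sparse systems of collinear triples to all such pointsets, with no assumption on the position of the points.
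\end{abstract}

\section{Introduction}
We study planar pointsets in which $n^{2-\varepsilon}$ lines contain three points. Our main result, Theorem \ref{main}, describes these sets when the coordinates have polynomial size. Apart from a polynomially small fraction, every triple belongs to one of a few families, and each family lies on a cubic or satisfies a single linear equation. The key step is Lemma \ref{gcd}, a statement about common divisors which holds for every pointset of polynomial height. We apply the theorem to a problem of Solymosi in Theorem \ref{systems}, and to lines with four points in Corollary \ref{four}.

Green and Tao \cite{GT} found the maximum number of three-point lines among $n$ points for large $n$, and showed that sets with very few ordinary lines are close to a cubic. Elekes and Szab\'o \cite{ESz} conjectured that $cn^2$ triple lines already force ten points onto a cubic. They settled the case where the points lie on curves of bounded degree. For that case a power saving is known, and we will use it.

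\begin{theorem}[Raz--Sharir--de Zeeuw {\cite[Section 6]{RSZ}}]\label{RSZ}
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be irreducible complex plane curves of degree at most $D$, not necessarily distinct, and let $S_i\subset\Gamma_i$ have at most $n$ points. Then $S_1\times S_2\times S_3$ contains $O_D(n^{11/6})$ collinear triples of distinct points, unless $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ is a line or a cubic.
\end{theorem}

The recent preprint \cite{CT} treats sets with $cn^2$ triple lines and boundedly many points on a line. It finds quadratically many triples on an irreducible cubic, and it proves Erd\H{o}s' conjecture that sets with boundedly many points on a line have $o(n^2)$ four-point lines.

Just below $n^2$ the picture is different. Solymosi and Stojakovi\'c \cite{SS} constructed sets with $n^{2-o(1)}$ four-point lines and no five collinear points, by projecting integer points from high-dimensional spheres. A structure theorem with a power saving has to allow these examples as well as cubics. This leads to the following quantitative form of the question of Elekes and Szab\'o.

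\begin{problem}\label{prob}
Is every planar pointset with $n^{2-o(1)}$ triple lines explained by cubic curves and by linear equations with constant coefficients?
\end{problem}

Solymosi \cite{So} worked in this sparse range under a geometric condition. He proved that $n^{2-\gamma_t}$ collinear triples between three mutually avoiding sets contain $t^3$ triples on $3t^2$ points, and he asked whether the condition can be dropped.

We answer both questions affirmatively for pointsets of polynomial height. The bound on the height is a real restriction: we do not solve either problem for arbitrary real points. Our theorem neither uses nor implies the results of \cite{CT}.

The proof starts from a simple identity. If primitive vectors $a,b,c\in\mathbb{Z}^3$ represent distinct collinear points, and $g(a,b)$ is the greatest common divisor of the coordinates of $a\times b$, then
\[
g(b,c)\,a\pm g(c,a)\,b\pm g(a,b)\,c=0 .
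\]
So it is enough to show that $g$ takes few values on most pairs. We prove that this fails only for pairs on a common curve which has bounded degree and contains many of the points.

Several ingredients have earlier sources. The function $g$ is a generalized gcd in the sense of Silverman \cite{Si}. Bounding such gcds by an auxiliary form through many points is a standard idea in Diophantine geometry; see, e.g., Garc\'ia-Fritz and Pasten \cite{GP}. Our use of all primes at once was suggested by the work on distances in \cite{OA}. The preprint \cite{FG} uses gcds of coordinate differences, together with algebraic curves, in algorithms for finding collinear integer points. Lemma \ref{chords} adapts Solymosi's argument with 3-branches \cite{So}. It is an asymmetric Elekes--Szab\'o statement of the kind studied by Bays and Zou \cite{BZ}, and we include a direct proof. Our contribution is Lemma \ref{gcd} and the structure theorem it gives.

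\section{Collinear tuples of polynomial height}
Fix a number field $\K\subset\mathbb{R}$ with ring of integers $\OO$. The case $\K=\mathbb{Q}$ already contains all the ideas. For a nonzero vector $u$ over $\K$, let $\fc(u)$ be the fractional ideal generated by its coordinates. The {\em height} of $u$ is
\[
H(u)=N(\fc(u))^{-1}\prod_{\sigma:\K\to\mathbb{C}}\max_i|\sigma u_i| ,
\]
where $N$ denotes the norm. It is at least 1 and is invariant under scaling, so it is defined on the projective plane $\mathbb{P}^2(\K)$. Over $\mathbb{Q}$ it is the largest absolute value of a coordinate of the primitive integer representative. For a polynomial $F$, we define $\fc(F)$ and $H(F)$ by its coefficient vector.

\begin{definition}
A {\em family of collinear $k$-tuples} in $P$ is a set of ordered $k$-tuples of distinct collinear points of $P$, no two tuples lying on the same line. Suppose that a representative $\hat p\in\K^3$ has been chosen for every $p\in P$.
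\begin{itemize}
\item The family is {\em linear} if there are nonzero constants $\lambda_j,\mu_j\in\K$ such that each of its tuples $(p_1,\ldots,p_k)$ satisfies
\begin{equation}\label{linear}
\hat p_j=\lambda_j\hat p_1+\mu_j\hat p_2\qquad(3\le j\le k).
\end{equation}
\item The family is {\em cubic} if $k=3$ and all its points lie on one irreducible cubic, or on the union of one irreducible conic and one line.
\end{itemize}
\end{definition}

Two points are together in at most one tuple of a family. So a family on $n$ points has at most $n^2$ tuples, and every point is in at most $n$ of them.

\begin{theorem}\label{main}
Let $k\ge3$, $C\ge1$ and $0<\eta<1$, and set
\[
\varepsilon=\frac{\eta^3}{2\cdot10^6\,k^3C^2}.
\]
Let $P\subset\mathbb{P}^2(\K)$ be a set of $n\ge n_0(\K,k,C,\eta)$ points of height at most $n^C$. Then there are representatives $\hat p$ with the following property. After removing at most $n^{2-\varepsilon}$ tuples, any family of collinear $k$-tuples in $P$ can be partitioned into at most $n^\eta$ families, each of them linear or cubic. If $\K=\mathbb{Q}$, any primitive integer representatives can be used.
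\end{theorem}

In particular, a family of at least $2n^{2-\varepsilon}$ tuples has a linear or cubic subfamily of size at least $n^{2-\varepsilon-\eta}$.

For integer points we can take $\hat p=(x,y,1)$. Then (\ref{linear}) says that $p_j=p_1+\mu_j(p_2-p_1)$, which gives the statement in the abstract. Both types of families are needed. The $\sqrt n\times\sqrt n$ grid has $\Omega(n^2)$ triple lines, but only $O(\sqrt n)$ points on any cubic. The points $(t,t^3)$ with $|t|\le n/2$ have a collinear triple whenever distinct parameters satisfy $t_1+t_2+t_3=0$, but a given division ratio occurs only $O(n)$ times.

\subsection{Proof of Theorem \ref{main}}
Throughout the proof $n$ is large. Implied constants may depend on $\K$ and on the fixed parameters, but not on the pointset. Curves are complex projective curves.

\subsubsection{Common divisors of two points}
We use four standard facts. For the first two, see Sections 2.9 and 1.6 of \cite{BG}.
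\begin{enumerate}
\item[(F1)] (Siegel's lemma) A system of $m$ homogeneous linear equations over $\K$, each of height at most $X$, in a fixed number $M\ge2m$ of unknowns has a nonzero solution of height $O(X)$.
\item[(F2)] (Gelfond's inequality) If $F$ is a ternary form of bounded degree over $\K$ and $G$ divides $F$, then $H(G)=O(H(F))$.
\item[(F3)] There are $O(X)$ ideals of $\OO$ of norm at most $X$, and each has at most $X^{o(1)}$ divisors. At most $X^{o(1)}$ units have all their conjugates bounded by $X$.
\item[(F4)] Every point $p$ has a representative $\hat p\in\OO^3$ such that $\fc(\hat p)$ belongs to a fixed finite set of ideals and all conjugates of the coordinates are $O(H(p))$. This follows from the finiteness of the class group and Dirichlet's unit theorem.
\end{enumerate}
Fix representatives as in (F4). Over $\mathbb{Q}$, any primitive ones will do. For distinct points $a,b$, define the integral ideal
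\[
\fg(a,b)=\fc(\hat a\times\hat b)\,\fc(\hat a)^{-1}\fc(\hat b)^{-1}.
\]
It does not depend on the representatives. Since $H(\hat a\times\hat b)\ge1$, its norm is $O(H(a)H(b))$.

\begin{claim}\label{local}
Let $a,a',b$ be distinct points.
\begin{enumerate}
\item If a prime power divides $\fg(a,b)$ and $\fg(a',b)$, then it divides $\fg(a,a')$.
\item Let $G$ be a form of bounded degree $d$ over $\K$ with $G(b)\ne0$. There is a nonzero integral ideal of norm $O(H(G)H(b)^d)$ which is divisible by $\fg(a,b)$ for every zero $a\in\mathbb{P}^2(\K)$ of $G$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix a prime $\fp$ and $e\ge1$. Take representatives $u,v$ of $a,b$ which are primitive over the local ring $\OO_\fp$. Then $\fp^e$ divides $\fg(a,b)$ if and only if $v\equiv tu\pmod{\fp^e}$ for a unit $t$ of $\OO_\fp$. This is an equivalence relation, which proves the first part.

If $G$ is also scaled to be primitive over $\OO_\fp$, then the congruence gives $G(v)\equiv t^dG(u)=0\pmod{\fp^e}$. So $\fg(a,b)$ divides the integral ideal $(G(\hat b))\,\fc(G)^{-1}\fc(\hat b)^{-d}$. The bound on its norm follows from the triangle inequality in each embedding.
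\end{proof}

\subsubsection{Few common divisors occur}
Fix an integer $q\ge2$, and put $m=q^2$ and $D=2q$. Fix $\delta>0$ with $m\delta\le1/10$.

\begin{definition}
An irreducible curve of degree at most $D$ is {\em heavy} if it contains at least $n^{1-2m\delta}$ points of $P$. An ordered pair of distinct points of $P$ is {\em free} if no heavy curve contains both.
\end{definition}

There are at most $2n^{2m\delta}$ heavy curves. Indeed, two of them share at most $D^2$ points, so $\lceil2n^{2m\delta}\rceil$ heavy curves would cover at least $2n-O(n^{4m\delta})>n$ points of $P$.

\begin{lemma}\label{gcd}
Let $P$ be any set of $n$ points of height at most $n^C$. There is a set $\mathcal{G}$ of at most $n^{m\delta+8C/q+o(1)}$ ideals such that $\fg(a,b)\in\mathcal{G}$ for all but at most $n^{2-\delta}$ free pairs $(a,b)$.
\end{lemma}

\begin{proof}
Let $E$ be any set of at least $n^{2-\delta}$ free pairs. We show that $\fg$ is constant on at least $n^{2-m\delta-8C/q-o(1)}$ pairs of $E$. The lemma follows by repeatedly putting such a value into $\mathcal{G}$ and removing its pairs.

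A {\em star} is a sequence $(a_1,\ldots,a_m;b)$ in which the $a_i$ are distinct and every $(a_i,b)$ is in $E$. By convexity, the number of stars is at least
\[
n\,(n^{1-\delta}-m)^m=(1-o(1))\,n^{m+1-m\delta}.
\]

A form of degree $D$ has $(q+1)(2q+1)\ge2m$ coefficients, and vanishing at $a_i$ is a linear equation of height $H(a_i)^D$. By (F1), for every $(a_1,\ldots,a_m)$ we can fix a nonzero form $F$ of degree $D$ and height $O(n^{CD})$ which vanishes at these $m$ points. This choice does not depend on $b$.

Factor $F$ into irreducible forms over $\K$. A factor which is reducible over $\mathbb{C}$ has at most $D^2$ zeros in $\mathbb{P}^2(\K)$, since these lie on all of its conjugate components. So each factor either defines a heavy curve or has at most $n^{1-2m\delta}$ zeros in $P$. Discard the stars in which $b$ is a zero of a factor that does not define a heavy curve. We lose at most $Dn^{m+1-2m\delta}$ stars, so $\Omega(n^{m+1-m\delta})$ remain.

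Consider a remaining star. Let $G$ be the product of the distinct irreducible factors of $F$ which vanish at some $a_i$. Every factor vanishing at $b$ defines a heavy curve, and the pairs $(a_i,b)$ are free. Hence $G(b)\neq0$. Write $\fg_i=\fg(a_i,b)$, and let $\fl$ be the least common multiple of $\fg_1,\ldots,\fg_m$. By (F2) and Claim \ref{local},
\begin{equation}\label{lcm}
N(\fl)=O(n^{2CD}).
\end{equation}

The exponent in (\ref{lcm}) is of order $\sqrt m$, although there are $m$ ideals. We use this to find one $\fg_r$ which is mostly accounted for by the earlier points. Let
\[
\fn_r=\prod_{i<j<r}\fg(a_i,a_j),\qquad \fr_r=\fg_r\cdot\gcd(\fg_r,\fn_r)^{-1}\qquad(1\le r\le m).
\]
We claim that
\begin{equation}\label{twice}
\fr_1\fr_2\cdots\fr_m\ \text{ divides }\ \fl^2 .
\end{equation}
The exponent of a prime $\fp$ in $\fr_r$ is the number of $e\ge1$ for which $\fp^e$ divides $\fg_r$ but not $\fn_r$. Such a power $\fp^e$ divides $\fl$. It is counted for at most two values of $r$: if it divides $\fg_i$ and $\fg_j$ with $i<j$, then by Claim \ref{local} it divides $\fn_r$ for every $r>j$. This proves (\ref{twice}).

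By (\ref{lcm}) and (\ref{twice}), every remaining star has an index $r$ with
\[
N(\fr_r)=O(n^{4CD/m})=O(n^{8C/q}).
\]
By the pigeonhole principle, $\Omega(n^{2-m\delta})$ stars have the same such index $r$ and the same points $a_i$ for $i\ne r$. Their pairs $(a_r,b)$ are distinct members of $E$. They all have the same ideal $\fn_r$, and its norm is $n^{O(1)}$.

For each of these pairs, $\fg(a_r,b)$ is a divisor of $\fn_r$ multiplied by an ideal of norm $O(n^{8C/q})$. By (F3), this leaves at most $n^{8C/q+o(1)}$ possible values. The most frequent one occurs as often as required.
\end{proof}

\subsubsection{When two points of a triple are on a curve}
The next lemma deals with the pairs which are not free. It needs no assumption on heights.

\begin{lemma}\label{chords}
Fix $D$ and $0<\beta\le1/100$, and let $n$ be large. Let $T$ be a family of at least $n^{2-\beta}$ collinear triples $(a,b,c)$ among $n$ real points. Suppose that all the points $a$ and $b$ lie on an irreducible curve $\Gamma$ of degree at most $D$. Then $\Gamma$ is not a line, and there is an irreducible curve $\Gamma'$ such that $\Gamma\cup\Gamma'$ is a cubic and $c\in\Gamma'$ for at least $n^{2-10\beta}$ of the triples.
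\end{lemma}

\begin{proof}
The triples are on distinct lines, so $\Gamma$ is not a line. It has more than $D^2$ real points, so it is defined over $\mathbb{R}$. If half of the triples have $c\in\Gamma$, then Theorem \ref{RSZ} shows that we can take $\Gamma'=\Gamma$. Otherwise we keep only the triples with $c\notin\Gamma$.

Work in an affine chart containing all $n$ points. Cut the real part of $\Gamma$ at its singular points, inflection points and points with a vertical tangent. This leaves $O(1)$ arcs, each the graph of a strictly convex or strictly concave function. There are two arcs, possibly equal, such that $\Omega(n^{2-\beta})$ triples have $a$ on the first and $b$ on the second. Keep these triples, and then discard the points $c$ of small degree. We still have $\Omega(n^{2-\beta})$ triples, and every remaining $c$ is the third point of $\Omega(n^{1-\beta})$ of them.

Number the given points along each of the two arcs. For a fixed $c$, each arc splits into at most four pieces on which the slope of the line to $c$ is strictly monotone. For each pair of pieces, list the corresponding triples through $c$ by slope, and divide the list into consecutive blocks of three. Only $O(1)$ triples through $c$ are left out. Call a block
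\[
(a_1,b_1,c),\quad(a_2,b_2,c),\quad(a_3,b_3,c)
\]
a {\em branch} with centre $c$. Label it so that $a_1,a_2,a_3$ are in increasing order along their arc.

A branch is {\em short} if the numbers assigned to the $a_i$ differ by at most $L$, and the same holds for the $b_i$. Both $a$ and $b$ move monotonically along a list, so each list has at most $2n/L$ branches which are not short. Taking $L$ to be a large constant times $n^\beta$, we get $\Omega(n^{2-\beta})$ short branches.

Regard a short branch as an edge between $\mathbf a=(a_1,a_2,a_3)$ and $\mathbf b=(b_1,b_2,b_3)$. The edge determines the centre. The resulting bipartite graph has $O(nL^2)=O(n^{1+2\beta})$ vertices and $\Omega(n^{2-\beta})$ edges. Counting paths of length two, we find $\mathbf a\ne\mathbf a'$ with
\[
\Omega\big(n^{2(2-\beta)-3(1+2\beta)}\big)=\Omega(n^{1-8\beta})
\]
common neighbours.

The points $a_1,a_2,a_3$ are not collinear. Let $\ell_i$ be a linear form defining the side of their triangle opposite to $a_i$, and put
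\[
\phi_1=\ell_2/\ell_3,\qquad\phi_2=\ell_3/\ell_1,\qquad\phi_3=\ell_1/\ell_2 .
\]
The level sets of $\phi_i$ are the lines through $a_i$. The centre $c$ of a branch at $\mathbf a$ is on no side of the triangle, because the three lines $ca_i$ are distinct. Therefore $\phi_i(b_i)=\phi_i(c)$, and the product of these three values is 1. Define $\phi_i'$ in the same way from $\mathbf a'$. Every common neighbour $\mathbf b$ satisfies
\begin{equation}\label{ceva}
\phi_1(b_1)\phi_2(b_2)\phi_3(b_3)=1,\qquad\phi_1'(b_1)\phi_2'(b_2)\phi_3'(b_3)=1,
\end{equation}
with all numerators and denominators nonzero. Let $W\subset\Gamma^3$ be the set of all complex solutions of this kind.

We show that $\dim W\le1$. Each $\phi_i$ is finite-to-one on $\Gamma$, so on $W$ any two coordinates leave finitely many choices for the third. Suppose that $W$ has a two-dimensional component $S$. Then $S$ projects dominantly onto each pair of factors. Let
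\[
\omega_i=d\phi_i/\phi_i,\qquad\omega_i'=d\phi_i'/\phi_i',\qquad f_i=\omega_i'/\omega_i .
\]
The $f_i$ are nonzero rational functions on $\Gamma$. At a general point of $S$, the nonzero covectors $\sum\omega_i(b_i)$ and $\sum\omega_i'(b_i)$ both vanish on the tangent plane of $S$, by (\ref{ceva}). So they are proportional, and $f_1(b_1)=f_2(b_2)=f_3(b_3)$ on $S$. By dominance, the $f_i$ are constant.

Thus $\omega_i$ and $\omega_i'$ have the same poles on the normalization of $\Gamma$. The poles of $\omega_i$ are exactly the zeros and poles of $\phi_i$, and similarly for $\omega_i'$. The point $a_j'$ is a zero or a pole of $\phi_i'$ for $i\ne j$, so it lies on one of the lines $\ell_1,\ell_2,\ell_3$. But these lines meet the arc only in $a_1,a_2,a_3$. Hence $\mathbf a'=\mathbf a$, a contradiction.

The centre of the branch $(\mathbf a,\mathbf b)$ is the intersection of the lines $a_1b_1$ and $a_2b_2$. This is a regular function of $\mathbf b\in W$. Both $W$ and this function are defined by polynomials of bounded degree, so the image lies on a plane curve of degree $O(1)$. Distinct common neighbours give distinct centres, since $a_i$ and $c$ determine $b_i$. So some irreducible component $\Gamma'$ of this curve contains $\Omega(n^{1-8\beta})$ centres.

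These centres are the third points of $\Omega(n^{2-9\beta})$ triples. Since $2-9\beta>11/6$, Theorem \ref{RSZ} shows that $\Gamma\cup\Gamma'$ is a cubic.
\end{proof}

\subsubsection{The partition}
Set
\[
q=\Big\lceil\frac{32kC}{\eta}\Big\rceil,\qquad m=q^2,\qquad D=2q,\qquad\delta=\frac{\eta}{1000km},\qquad\beta=3m\delta .
\]
Then $\beta\le1/1000$. Since $q\le33kC/\eta$, we also have $\delta>\varepsilon$. Let $T$ be a family of collinear $k$-tuples in $P$.

\medskip\noindent
{\em Tuples in which every pair is free.}
Take $\mathcal{G}$ from Lemma \ref{gcd}, and remove the at most $n^{2-\delta}$ tuples containing a free pair with $\fg\notin\mathcal{G}$. Every tuple satisfies (\ref{linear}) with unique nonzero coefficients, given by
\[
\hat p_j\times\hat p_2=\lambda_j\,(\hat p_1\times\hat p_2),\qquad\hat p_1\times\hat p_j=\mu_j\,(\hat p_1\times\hat p_2).
\]
So the ideals $(\lambda_j)$ and $(\mu_j)$ are determined by the ideals $\fc(\hat p_i)$, for which there are $O(1)$ choices, and by the $2k-3$ ideals
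\[
\fg(p_1,p_2),\qquad\fg(p_1,p_j),\qquad\fg(p_2,p_j)\qquad(3\le j\le k).
\]

By (F4), each coefficient is a quotient of two nonzero algebraic integers whose conjugates are at most $n^{O(1)}$. Their norms are at least 1 in absolute value, so their conjugates are also at least $n^{-O(1)}$. Hence two coefficients generating the same ideal differ by a unit with conjugates at most $n^{O(1)}$. By (F3), the number of coefficient sequences, and so of linear families, is at most
\[
|\mathcal{G}|^{2k-3}\,n^{o(1)}\le n^{2k(m\delta+8C/q)+o(1)}\le n^{0.51\eta}.
\]

\medskip\noindent
{\em The other tuples.}
Assign each of them to a heavy curve $\Gamma$ and to two positions whose points lie on $\Gamma$. This gives $O(n^{2m\delta})$ groups.

Suppose that $k=3$. As long as a group has at least $n^{2-\beta}$ triples, Lemma \ref{chords} lets us split off a cubic family of size at least $n^{2-10\beta}$. This can happen at most $n^{10\beta}$ times in total, because $|T|\le n^2$.

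Suppose that $k\ge4$. We show that every group already has fewer than $n^{2-\beta}$ tuples. Otherwise, say with $p_1,p_2\in\Gamma$, apply Lemma \ref{chords} to the triples $(p_1,p_2,p_3)$. Apply it again, with $10\beta$ in place of $\beta$, to the triples $(p_1,p_2,p_4)$ of the resulting subfamily. We get at least $n^{2-100\beta}\ge n^{1.9}$ tuples with $p_3\in\Gamma_3$ and $p_4\in\Gamma_4$, where $\Gamma\cup\Gamma_3$ and $\Gamma\cup\Gamma_4$ are cubics. There are two cases.
\begin{itemize}
\item $\Gamma$ is a cubic. Then $\Gamma_3=\Gamma_4=\Gamma$, and an irreducible cubic has four collinear points. This is impossible.
\item $\Gamma$ is a conic. Then $\Gamma_3$ and $\Gamma_4$ are lines. They are distinct, since the tuples are on distinct lines. So $\Gamma\cup\Gamma_3\cup\Gamma_4$ has degree four, and the triples $(p_1,p_3,p_4)$ contradict Theorem \ref{RSZ}.
\end{itemize}

For every $k$, we now remove the fewer than $n^{2-\beta}$ tuples left in each group. Altogether we have removed at most
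\[
n^{2-\delta}+O(n^{2m\delta}\cdot n^{2-3m\delta})\le n^{2-\varepsilon}
\]
tuples. The rest form at most $n^{0.51\eta}+n^{10\beta}\le n^\eta$ linear or cubic families. This completes the proof of Theorem \ref{main}. \qed

\section{Dense configurations in sparse families of triples}
Following \cite{So}, a {\em $t$-system} in a family $T$ consists of points $a_{jl},b_{il},c_{ij}$, where $1\le i,j,l\le t$, such that all $t^3$ triples $(a_{jl},b_{il},c_{ij})$ are in $T$. We also require the $3t^2$ points to be distinct.

\begin{theorem}\label{systems}
For every $t$ and $C$ there is a $\gamma>0$ such that the following holds for $n\ge n_0(\K,t,C)$. If $P\subset\mathbb{P}^2(\K)$ is a set of $n$ points of height at most $n^C$, then every family of at least $n^{2-\gamma}$ collinear triples in $P$ contains a $t$-system.
\end{theorem}

Such a family therefore has $j$ triples on $O(j^{2/3})$ points, for any fixed $j$ and a suitable $\gamma$. For large $j$ this gives the conclusion of the Brown--Erd\H{o}s--S\'os conjecture, $j$ triples on at most $j+3$ points, with a power saving.

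\begin{proof}
Choose $r\ge1$ with $2^r\ge t$, and put $\eta=64^{-r}/10$. Take $\varepsilon$ from Theorem \ref{main} with $k=3$, and let $\gamma=\varepsilon/2$. By a random partition of $P$, we can keep at least $1/27$ of the triples so that the three positions use disjoint sets of points. Theorem \ref{main} then gives a linear or cubic subfamily of size $\Omega(n^{2-\gamma-\eta})$.

We can label the points in each position injectively by elements of an abelian group so that the labels of each triple sum to zero. In the linear case, use $\lambda_3\hat p_1$, $\mu_3\hat p_2$ and $-\hat p_3$. In the cubic case, use the group law on an irreducible cubic or on a conic and a line \cite[Section 2 and Proposition 7.3]{GT}. Here we first remove the $O(n)$ triples which contain a singular point or lie on a line component. For a conic and a line, we also fix the position of the point on the line, keeping at least a third of the triples.

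We now have a set $S\subset X\times Y\times Z$ of at least $n^{2-2\eta}$ solutions of $x+y+z=0$, where $|X|,|Y|,|Z|\le n$. The rest is a version of the usual Hilbert cube argument.

Suppose that $|S|=\alpha n^2$ with $\alpha\ge n^{-1/4}$. Let
\[
S_h=\{s\in S:\ s+(h,-h,0)\in S\}.
\]
Counting pairs of solutions with the same $z$ gives $\sum_h|S_h|\ge\alpha^2n^3$. Write $\rho_X(h)=|X\cap(X-h)|$, and define $\rho_Y$ similarly. Then $|S_h|\le\rho_X(h)\rho_Y(h)$, and each of $\rho_X,\rho_Y$ has sum at most $n^2$.

The values of $h$ with $\rho_X(h)\le\alpha^2n/2$ contribute at most $\alpha^2n^3/2$ to $\sum_h|S_h|$. There are at most $2n/\alpha^2$ other values. Any bounded set of values contributes only $O(n^2)$. So, outside any prescribed bounded set, there is an $h$ with
\[
|S_h|\ge\alpha^4n^2/8 .
\]

Replace $S$ by $S_h$. Perform this step $r$ times in each of the directions $(1,-1,0)$, $(0,1,-1)$ and $(-1,0,1)$. Each time, choose an $h$ which is not a combination of the earlier ones with coefficients in $\{0,\pm1\}$. The density stays $\Omega(n^{-2\eta\cdot64^r})=\Omega(n^{-1/5})$, so all $3r$ steps are possible.

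Let $U,V,W$ be the sets of subset sums of the values of $h$ chosen in the three directions. Each has $2^r$ elements. If $(x,y,z)$ is in the final set, then
\[
(x+u-w,\ y+v-u,\ z+w-v)
\]
is in the original set for all $u\in U$, $v\in V$ and $w\in W$. Each coordinate depends on only two of $u,v,w$, and by the choice of the $h$'s it determines these two. This gives a $t$-system.
\end{proof}

\section{Lines with four points}
In the construction of Solymosi and Stojakovi\'c \cite{SS}, the four-point lines are arithmetic progressions of integer points. Their projection to the plane has to avoid only $O(n^3)$ polynomial conditions of bounded degree, so it can be given by an integer matrix with entries of polynomial size. Thus there is no power saving in Erd\H{o}s' problem, even for polynomial height.

The case $k=4$ of Theorem \ref{main} shows that every such example works in essentially the same way, by repeating a few linear patterns.

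\begin{corollary}\label{four}
For every $C\ge1$ and $0<\eta<1$ there is an $\varepsilon>0$ such that the following holds for large $n$. Let $P\subset\mathbb{P}^2(\K)$ be a set of $n$ points of height at most $n^C$. Select an ordered four-tuple of distinct points of $P$ on every line which contains at least four. Then all but $n^{2-\varepsilon}$ of these four-tuples have their cross-ratio in a set of size at most $n^\eta$.

If $P\subset\mathbb{Z}^2$, then all but $n^{2-\varepsilon}$ of them have the form
\[
(p,\ p+v,\ p+\mu v,\ p+\mu'v),
\]
where $(\mu,\mu')$ belongs to a set of at most $n^\eta$ pairs of rational numbers.
\end{corollary}

\begin{proof}
For $k=4$ all families in Theorem \ref{main} are linear, and the coefficients in (\ref{linear}) determine the cross-ratio. For $P\subset\mathbb{Z}^2$, use the representatives $(x,y,1)$. Comparing last coordinates gives $\lambda_j=1-\mu_j$.
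\end{proof}

\section{Open problems}
\begin{enumerate}
\item Does Theorem \ref{main} hold for arbitrary real points, if real coefficients and all cubics, including unions of three lines, are allowed? We do not know this even for rational points of unbounded height. In the proof of Lemma \ref{gcd}, both the norm of $\fr_r$ and the number of divisors of $\fn_r$ are controlled by the height.
\item Can $\varepsilon$ be taken proportional to $\eta$ and independent of $C$? More strongly, does every family of $n^2/K$ collinear triples, where $K\ge2$, have $n^2/K^{O(1)}$ triples which lie on a cubic or form a linear family?
\item By the proof of Theorem \ref{systems}, a configuration is forced by $n^{2-o(1)}$ collinear triples of polynomial height whenever it is forced by $n^{2-o(1)}$ solutions of $x+y+z=0$ among three $n$-element subsets of an abelian group. Is the tic-tac-toe configuration of \cite{So} forced in this sense?
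\end{enumerate}

\end{document}
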